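\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\su}{\ensuremath{\Sigma_1}}
\newcommand{\bsu}{\ensuremath{\mathcal{B}\Sigma_1}}
\newcommand{\fod}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\alp}{\operatorname{alph}}
\newcommand{\full}[1]{{#1}^{\circledast}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for the Covering Problem}
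\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering problem of Place and Zeitoun generalizes membership and separation for classes of regular languages. They solved it for the logics \bsu, \fod\ and \su\ through three theorems, which describe the so-called optimal imprints as least fixpoints. We give short, self-contained proofs of all three theorems in their original generality, including the construction of optimal covers.

The main new argument concerns \bsu, the piecewise testable languages. We assign weights to products of languages $B^*$ and $\{\eps,a\}$, and look at a lightest product containing a given word. This one choice replaces the templates, normal forms and detection lemmas of earlier proofs. For \fod, a single induction on the alphabet suffices.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to assess a logic on finite words is to ask for an algorithm that recognizes the regular languages it defines. Such \emph{membership} algorithms are known for first-order logic~\cite{Sch65,MP71}, for the Boolean closure \bsu\ of its existential fragment \su~\cite{Sim75}, and for its two-variable fragment \fod~\cite{TW98}. Higher in the quantifier alternation hierarchy, progress has come from answering harder questions about the lower levels. Place and Zeitoun~\cite{PZ18} gathered these questions into one, the \emph{covering problem}. It remains a central tool: membership for dot-depth three is decided by a reduction to covering for level two~\cite{PZ26}.

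The main theorems of~\cite{PZ18}, found in its Sections~7, 8 and~10, concern \bsu, \fod\ and \su. Each describes an invariant, the \emph{optimal imprint}, as the least set closed under a few operations. Each yields a covering algorithm and a construction of optimal covers. The statements are short, but the first two proofs are not.

\medskip
Piecewise testable separation and covering have been approached in several ways: through profinite semigroups~\cite{AZ97,ACZ08}, towers of subwords~\cite{CMM13}, ideals of well-quasi-orders~\cite{GLS16}, and the general theory of Boolean polynomial closure~\cite{PZ21}. The direct combinatorial proofs~\cite{PRZ13,CMRZZ17,PZ18} share three steps:
\begin{enumerate}
\item Words are matched with patterns of bounded length, using Ramsey's theorem, factorization forests, or repeated shortening.
\item The patterns are put into a normal form, called \emph{unambiguous} or \emph{proper}.
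\item Patterns in normal form are shown to be detectable by subwords.
\end{enumerate}
For \fod, separation was solved in~\cite{PRZ13}. The proof of the covering theorem in~\cite{PZ18} is an induction on three parameters, two of which are defined from reachability preorders on a semiring. Both proofs in~\cite{PZ18} also depend on a general lemma on products of optimal imprints, obtained from the Myhill--Nerode theorem.

\bigskip
\noindent\textbf{Contributions.} We reprove the three theorems for the same rating maps as~\cite{PZ18}. In particular, we do not assume that rating maps are nice. No result of that paper is used. Beyond basic facts on automata and logic, the only tool we cite is the two-pebble game. For \bsu\ and \fod, we show directly that the classes of the usual congruence of an explicit rank form an optimal cover. This makes the lemma on products unnecessary.

\medskip\noindent\emph{\bfseries Piecewise testable languages.}
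We give a weight to each product of languages $B^*$ and $\{\eps,a\}$. If a product is lightest among those containing a word $w$, then $w$ must make full use of each of its factors, since otherwise that factor could be replaced by something lighter. Words with the same short subwords lie in the same light products, so they have the same lightest ones. This is the whole argument, and it replaces the three steps above.

The ingredients have precedents. The products are the ideals of the subword order~\cite{ACBJ04,GLS16}, and we use the arch factorization of H\'ebrard~\cite{Heb91}. Weights exponential in the size of the alphabet of a factor were used by Holub, Masopust and Thomazo~\cite{HMT14} to bound the height of towers between two automata. Lemma~\ref{lem:height} is due to Karandikar and Schnoebelen~\cite{KS19}. To our knowledge, obtaining the cover from lightest products is new.

\medskip\noindent\emph{\bfseries Two-variable logic.}
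We remove a bounded number of arches from both ends of a word and apply the pigeonhole principle. This plan comes from Almeida, Costa and Zeitoun~\cite[Theorem~4.1]{ACZ15}, who use it to prove a reducibility property of pointlike sets. Their proof rests on factorization results for free profinite semigroups, and has extra cases for overlapping left and right factors. Here a single inclusion between congruence classes replaces the profinite theory, and treating one end at a time removes the overlaps.

\medskip\noindent\emph{\bfseries Existential logic.}
This case was already easy. We keep the covers of~\cite{PZ18}, up to a length bound, and only dispense with the general machinery.

\medskip
\noindent\textbf{Organization.} Sections~\ref{sec:prelim} and~\ref{sec:rating} recall the definitions and their link with covering. Section~\ref{sec:general} sets out the method for universal covering. We treat \bsu\ in Section~\ref{sec:bsu}, \fod\ in Section~\ref{sec:fod} and \su\ in Section~\ref{sec:su}.

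\section{Preliminary definitions}\label{sec:prelim}

\subsection{Words, pieces and arches}

Let $A$ be a finite alphabet. We write $\alp(w)$ for the set of letters occurring in a word $w$. For $B\subseteq A$, we let $\full{B}=\{w\in A^*\mid \alp(w)=B\}$.

A word $u=a_1\cdots a_n$ is a \emph{piece} of $w$ if $w$ belongs to
\[
  \up u = A^*a_1A^*\cdots a_nA^*.
\]
We write $w\sim_k w'$ if $w$ and $w'$ have the same pieces of length at most $k$. This equivalence has finite index. It is a congruence, because the pieces of $uv$ are the concatenations of a piece of $u$ with a piece of $v$.

Let $w$ be a nonempty word and $B=\alp(w)$. The \emph{left arch} of $w$ is its shortest prefix with alphabet $B$. It has the form $ub$ with $\alp(u)=B\setminus\{b\}$. Symmetrically, the \emph{right arch} of $w$ is a suffix $cv$ with $\alp(v)=B\setminus\{c\}$.

\subsection{Fragments of first-order logic}

Formulas speak about the positions of a word, using the order $<$ and a predicate $P_a$ for each letter $a$. We identify a logic with the class of languages it defines.

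The sentences of \su\ have the form $\exists x_1\cdots\exists x_k\,\varphi$, with $k\geq0$ and $\varphi$ quantifier-free. If such a sentence holds in $w$, the witnesses form a piece $u$ of length at most $k$, and the sentence holds throughout $\up u$. Conversely, finite unions of languages $\up u$ are clearly definable in \su. So \su\ consists of these finite unions. Its Boolean closure \bsu\ therefore consists of the \emph{piecewise testable} languages, that is, the unions of $\sim_k$-classes for some $k$.

The sentences of \fod\ use only two variable names, which may be requantified. We write $w\cong_k w'$ if $w$ and $w'$ satisfy the same \fod\ sentences of quantifier rank at most $k$. This equivalence has finite index, and \fod\ sentences defining its classes can be listed effectively. Thus \fod\ consists of the unions of $\cong_k$-classes for some $k$. For $k\geq 1$, words in the same $\cong_k$-class have the same alphabet.

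\subsection{The covering problem}

Let $\Cs$ be a \emph{lattice}: a class of languages that contains $\emptyset$ and $A^*$ and is closed under union and intersection. A \emph{$\Cs$-cover} of a language $L$ is a finite subset of $\Cs$ whose union includes $L$. It is \emph{universal} if $L=A^*$. It is \emph{separating} for a finite multiset of languages $\Lb$ if each of its members is disjoint from at least one language of $\Lb$.

The pair $(L,\Lb)$ is \emph{$\Cs$-coverable} if some $\Cs$-cover of $L$ is separating for $\Lb$. The \emph{$\Cs$-covering problem} is to decide this when $L$ and the languages of $\Lb$ are regular.

\section{Rating maps and optimal covers}\label{sec:rating}

The notions and reductions of this section come from~\cite{PZ18}. We include the proofs, which are brief.

\subsection{Rating maps and imprints}

Let $(R,+,0)$ be a finite commutative monoid in which $r+r=r$ for all $r$. It is ordered by setting $r\leq s$ when $r+s=s$. A \emph{rating map} is a map $\rho:2^{A^*}\to R$ with $\rho(\emptyset)=0$ and $\rho(K\cup K')=\rho(K)+\rho(K')$. Such a map is increasing. We abbreviate $\rho(\{w\})$ to $\rho(w)$.

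We call $\rho$ \emph{multiplicative} if $R$ is a semiring, $\rho(\eps)=1$ and $\rho(KK')=\rho(K)\rho(K')$. By distributivity, the order is then compatible with multiplication. We fix an integer $\omega\geq1$ such that $r^\omega$ is idempotent for all $r\in R$.

We call $\rho$ \emph{alphabet compatible} if it comes with a morphism $\alp:(R,+)\to(2^{2^A},\cup)$ satisfying $\alp(\rho(K))=\{\alp(w)\mid w\in K\}$ for all $K$. This morphism is increasing too.

The \emph{imprint} of a finite set of languages $\Kb$ is
\[
  \Is[\rho](\Kb)=\{r\in R\mid r\leq\rho(K)\text{ for some }K\in\Kb\}.
\]
A $\Cs$-cover of $L$ is \emph{optimal} if its imprint is included in that of every $\Cs$-cover of $L$. An optimal cover exists. Indeed, $\{A^*\}$ is a cover, there are finitely many imprints, and the pairwise intersections of two covers form a cover whose imprint is included in both. The common imprint of the optimal covers is written $\Is_\Cs[L,\rho]$, or $\Is_\Cs[\rho]$ if $L=A^*$.

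\subsection{Connection with the covering problem}

\begin{proposition}\label{prop:link}
Let $F\subseteq R$ be upward closed. Assume that, for every language $K$, we have $\rho(K)\in F$ if and only if $K$ meets every language of $\Lb$. The following are equivalent:
\begin{enumerate}
\item $(L,\Lb)$ is $\Cs$-coverable.
\item $\Is_\Cs[L,\rho]$ is disjoint from $F$.
\item Every optimal $\Cs$-cover of $L$ is separating for $\Lb$.
\end{enumerate}
\end{proposition}

\begin{proof}
A cover is separating exactly when its imprint is disjoint from $F$. Optimal covers exist and have the least imprint.
\end{proof}

The version in~\cite[Section~4]{PZ18} is the case where $\rho(K)=\{H\in\Hb\mid K\cap H\neq\emptyset\}$ for a finite multiset $\Hb\supseteq\Lb$, and $F$ consists of the supersets of $\Lb$.

For algorithms we use another map. From a regular input $(L,\Lb)$, compute a morphism $\alpha:A^*\to M$ onto a finite monoid that recognizes $L$, the languages of $\Lb$, and all languages $\full{B}$. Let $\rho_\alpha(K)=\alpha(K)$, an element of the semiring $2^M$. This is a multiplicative rating map, computable on regular languages. It is alphabet compatible, with $\alp(T)=\{\alp(w)\mid\alpha(w)\in T\}$.

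\begin{proposition}\label{prop:reduction}
The $\Cs$-covering problem is decidable in each of the following cases:
\begin{enumerate}
\item The sets $\Is_\Cs[\alpha^{-1}(s),\rho_\alpha]$, for $s\in M$, are computable from $\alpha$.
\item $\Cs$ is closed under complement and $\Is_\Cs[\rho_\alpha]$ is computable from $\alpha$.
\end{enumerate}
If the corresponding optimal covers are computable, so is a separating cover when one exists.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:link} applies to $\rho_\alpha$, with $F$ the set of all $T\subseteq M$ that meet $\alpha(H)$ for every $H\in\Lb$. In the first case, take an optimal cover of $\alpha^{-1}(s)$ for each $s\in\alpha(L)$. Their union is an optimal cover of $L$, since any cover of $L$ covers each of these languages. Its imprint is the union of theirs.

In the second case, $(L,\Lb)$ is coverable if and only if $(A^*,\{L\}\cup\Lb)$ is. In one direction, add to a separating cover the complement of its union. In the other, discard the members that are disjoint from $L$. Now apply Proposition~\ref{prop:link} to $(A^*,\{L\}\cup\Lb)$.
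\end{proof}

\section{General approach for universal covering}\label{sec:general}

Let $\rho:2^{A^*}\to R$ be a multiplicative rating map. Call a set $S\subseteq R$ \emph{stable} if it contains $\rho(w)$ for every word $w$, is downward closed, and is closed under multiplication. Given a stable set $S$, call a language $K$ \emph{good} if $\rho(K)\in S$. Then \emph{singletons are good, and so are subsets and concatenations of good languages.}

Let $(\approx_k)_{k\geq1}$ be congruences of finite index on $A^*$, each refining the previous one. Let $\Cs$ consist of the unions of $\approx_k$-classes, for all $k$. We write $[w]_k$ for the class of $w$, and $I_k$ for the imprint of the partition of $A^*$ into $\approx_k$-classes.

\begin{lemma}\label{lem:method}
Every set $I_k$ is stable. Moreover, let $S$ be a stable set such that:
\begin{itemize}
\item \emph{Soundness:} $S\subseteq I_k$ for all $k\geq1$.
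\item \emph{Completeness:} for some $m$, all $\approx_m$-classes are good.
\end{itemize}
Then $\Is_\Cs[\rho]=S$, and the $\approx_m$-classes form an optimal universal $\Cs$-cover.
\end{lemma}

\begin{proof}
Stability follows from $w\in[w]_k$ and $[u]_k[v]_k\subseteq[uv]_k$. Let $\Kb$ be a universal $\Cs$-cover. For $k$ large enough, all its members are unions of $\approx_k$-classes, so each class is included in a member. Hence $I_m\subseteq S\subseteq I_k\subseteq\Is[\rho](\Kb)$. Thus the $\approx_m$-classes form an optimal cover. Its imprint is $I_m$, which equals $S$ by soundness.
\end{proof}

In the next two sections, $S$ is the least stable set closed under one further rule. Soundness then amounts to checking that each $I_k$ obeys this rule.

\section{Universal covering for the logic \bsu}\label{sec:bsu}

\subsection{Characterization of optimal imprints}

A subset of $R$ is \emph{\bsu-saturated} if it is stable and contains $\rho(\full{B})^\omega$ for every $B\subseteq A$.

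\begin{theorem}\label{thm:bsu}
For every multiplicative rating map $\rho:2^{A^*}\to R$, the set $\Is_{\bsu}[\rho]$ is the least \bsu-saturated subset of $R$. For $m=(2\omega)^{|A|}+1$, the $\sim_m$-classes form an optimal universal \bsu-cover.
\end{theorem}

For $\rho_\alpha$, the least saturated set is computed by applying the rules until nothing new appears. Proposition~\ref{prop:reduction} gives the following.

\begin{corollary}
\bsu-covering is decidable, and separating covers can be computed.
\end{corollary}

To prove the theorem, we apply Lemma~\ref{lem:method} to the congruences $\sim_k$ and the least \bsu-saturated set $S$.

\subsection{Soundness}

Let $B\subseteq A$ and $k\geq1$. All words of the nonempty language $(\full{B})^{k\omega}$ have the same pieces of length at most $k$, namely all words over $B$ of length at most $k$. So this language lies in one $\sim_k$-class, and its image $\rho(\full{B})^\omega$ belongs to $I_k$. Hence $I_k$ is saturated and $S\subseteq I_k$.

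\subsection{Completeness}

We prove a statement about words alone.

\begin{proposition}\label{prop:classes}
Let $n\geq1$ and $m=(2n)^{|A|}+1$. Every $\sim_m$-class is included in a concatenation of languages of the forms $\{a\}$, with $a\in A$, and $(\full{B})^n$, with $B\subseteq A$.
\end{proposition}

For $n=\omega$, the factors of such a concatenation are good. So every $\sim_m$-class is good, and Theorem~\ref{thm:bsu} follows. We now prove the proposition.

\medskip
\noindent\textbf{Weighted products.} There are two kinds of \emph{atoms}. Each has a \emph{weight} and a \emph{core}:
\[
\begin{array}{l|c|c}
  \text{atom} & \text{weight} & \text{core}\\ \hline
  \{\eps,a\},\ \ a\in A & 1 & \{a\}\\
  B^*,\ \ B\subseteq A & (2n)^{|B|} & (\full{B})^n
\end{array}
\]
A \emph{product} is a finite sequence of atoms $P=X_1\cdots X_\ell$. It also denotes their concatenation, which is $\{\eps\}$ if $\ell=0$. Its weight is the sum of the weights of its atoms, and its core is the concatenation of their cores.

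\begin{example}
Let $n=2$. The word $a^{10}b$ belongs to the product $\{a,b\}^*$, of weight $16$, and to a product of eleven atoms of weight $1$. The lightest product containing it is $a^*\{\eps,b\}$, of weight $5$, whose core is $aa^+b$.
\end{example}

\begin{lemma}\label{lem:lightest}
If $P$ has least weight among the products containing a word $w$, then $w$ belongs to the core of $P$.
\end{lemma}

\begin{proof}
Write $P=X_1\cdots X_\ell$ and $w=w_1\cdots w_\ell$ with $w_i\in X_i$. Suppose that some $w_i$ is not in the core of $X_i$. We find a product lighter than $X_i$ that contains $w_i$. Substituting it for $X_i$ contradicts the choice of $P$.

If $X_i=\{\eps,a\}$, then $w_i=\eps$ and the empty product will do. Otherwise $X_i=B^*$, and $B\neq\emptyset$ since $\emptyset^*$ equals its core. Remove left arches from $w_i$ as long as the remaining word has alphabet $B$. This happens fewer than $n$ times, as $w_i\notin(\full{B})^nB^*=(\full{B})^n$. Hence
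\[
  w_i\in C_1^*\,\{\eps,b_1\}\cdots C_j^*\,\{\eps,b_j\}\,C_{j+1}^*
\]
with $j<n$ and all $C_h\subsetneq B$. This product has weight at most $n(2n)^{|B|-1}+n-1<(2n)^{|B|}$.
\end{proof}

\begin{lemma}[\cite{KS19}]\label{lem:height}
A product $P=X_1\cdots X_\ell$ is a union of $\sim_{\ell+1}$-classes.
\end{lemma}

\begin{proof}
Let $P_i=X_i\cdots X_\ell$. Since atoms contain $\eps$, we have a chain
\[
  P=P_1\supseteq P_2\supseteq\cdots\supseteq P_{\ell+1}=\{\eps\}\supseteq\emptyset.
\]
For a letter $a$, the quotient $a^{-1}P_i=\{v\mid av\in P_i\}$ is a union of terms $P_j$ with $j\geq i$. So it is again a term of the chain, included in $P_i$. Thus, as a word $w\notin P$ is read, the quotient of $P$ by the current prefix descends along the chain and ends at $\emptyset$. Erase the letters that leave the quotient unchanged. What remains is a piece of $w$ of length at most $\ell+1$ that is not in $P$. As $P$ is closed under taking pieces, no word with this piece belongs to $P$.
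\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
Let $P$ be a lightest product containing a word $w$. Its weight is less than $m$, because $A^*$ is a product of weight $m-1$. Every product of weight less than $m$ has fewer than $m$ atoms, so it is a union of $\sim_m$-classes by Lemma~\ref{lem:height}. Therefore $P$ is also a lightest product containing $w'$, for every $w'\sim_m w$. By Lemma~\ref{lem:lightest}, the class of $w$ is included in the core of $P$.
\end{proof}

\begin{remark}
We never show that a core is piecewise testable. It only has to include a class, which is why no normal form is needed.
\end{remark}

\section{Universal covering for two-variable first-order logic}\label{sec:fod}

\subsection{Properties of the equivalences}

In this section, $[w]_k$ is the $\cong_k$-class of $w$. The \emph{two-pebble game} on words $w,w'$ uses two pairs of pebbles. In each round, Spoiler picks a pair and places one of its pebbles on a position of one word. Duplicator must place the other on a position of the other word. After each round, paired positions must carry the same letter, and the two pairs must compare in the same way ($<$, $=$ or $>$) in both words. We use the classical theorem that $w\cong_k w'$ if and only if Duplicator can survive $k$ rounds~\cite{Imm82}; see also~\cite[Chapter~11]{Lib04}.

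The following facts are standard, and we prove them for completeness.

\begin{lemma}\label{lem:fod}
Let $k\geq1$ and $u,v\in A^*$.
\begin{enumerate}
\item $\cong_k$ is a congruence.
\item If $\alp(u)=\alp(v)=B$ and $x,x'\in B^*$, then $u^kxv^k\cong_k u^kx'v^k$.
\item If a letter $b$ is absent from $u$ or from $v$, then $[ubv]_{k+1}\subseteq[u]_k\,b\,[v]_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given strategies on $u,u'$ and on $v,v'$, Duplicator plays on $uv,u'v'$ by answering each move with the strategy for the factor in which it is made.

\smallskip
(2) For $j\leq k$, the \emph{$j$-border} of either word consists of its prefix $u^j$ and its suffix $v^j$. Duplicator maintains this invariant when $j$ rounds remain: paired positions are either corresponding positions of the $j$-borders, or both outside the $j$-borders. The invariant for $j$ implies the one for $j-1$.

Suppose Spoiler plays a position $q$, and let $p$ carry the other pebble in the same word. If $q$ is in the $j$-border, Duplicator plays the corresponding position. If $q=p$, she plays the partner of $p$. Otherwise she plays a position with the same letter as $q$: in the $j$th copy of $u$ if $q<p$ or there is no $p$, and in the $j$th copy of $v$ from the right if $q>p$. This respects the order. For instance, if $q<p$, then $p$ lies beyond the prefix $u^j$, and so does its partner. In all cases the invariant holds for $j-1$.

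\smallskip
(3) By symmetry, assume $b\notin\alp(u)$. Any $w'\cong_{k+1}ubv$ contains $b$, so $w'=u'bv'$ with $b\notin\alp(u')$. The positions before the first $b$, and those after it, are defined respectively by
\[
  \neg\exists y\,(y\leq x\wedge P_b(y))\qquad\text{and}\qquad\exists y\,(y<x\wedge P_b(y)).
\]
Restricting the quantifiers of an \fod\ sentence to either set, with $x$ and $y$ exchanged where needed, gives an \fod\ sentence whose rank is larger by at most one. Hence $u'\cong_k u$ and $v'\cong_k v$.
\end{proof}

\subsection{Characterization of optimal imprints}

Let $\rho$ be multiplicative and alphabet compatible. A set $S\subseteq R$ is \emph{\fod-saturated} if it is stable and
\[
  e\,\rho(B^*)\,f\in S
\]
for all $B\subseteq A$ and all multiplicative idempotents $e,f\in S$ with $\alp(e)=\alp(f)=\{B\}$.

\begin{theorem}\label{thm:fod}
For every alphabet compatible multiplicative rating map $\rho:2^{A^*}\to R$, the set $\Is_{\fod}[\rho]$ is the least \fod-saturated subset of $R$. For $m=2|R||A|+1$, the $\cong_m$-classes form an optimal universal \fod-cover.
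\end{theorem}

This set is again computable for $\rho_\alpha$, so Proposition~\ref{prop:reduction} applies.

\begin{corollary}
\fod-covering is decidable, and separating covers can be computed.
\end{corollary}

We apply Lemma~\ref{lem:method} to the congruences $\cong_k$ and the least \fod-saturated set $S$.

\subsection{Soundness}

Let $e,f\in I_k$ be idempotents with $\alp(e)=\alp(f)=\{B\}$. Choose $u,v$ with $e\leq\rho([u]_k)$ and $f\leq\rho([v]_k)$. Then $\{B\}\subseteq\alp(\rho([u]_k))=\{\alp(u)\}$, so $\alp(u)=B$. Likewise $\alp(v)=B$. By the first two items of Lemma~\ref{lem:fod},
\[
  e\,\rho(B^*)\,f=e^k\rho(B^*)f^k\leq\rho\bigl(([u]_k)^k\,B^*\,([v]_k)^k\bigr)\leq\rho([u^kv^k]_k).
\]
Hence $I_k$ is saturated and $S\subseteq I_k$.

\subsection{Completeness}

Let $n=|R|$. The next proposition shows that all $\cong_m$-classes are good, which completes the proof of Theorem~\ref{thm:fod}.

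\begin{proposition}
If $k>2n\,|\alp(w)|$, then $[w]_k$ is good.
\end{proposition}

\begin{proof}
Let $B=\alp(w)$. We use induction on $|B|$. If $B=\emptyset$, then $[w]_k=\{\eps\}$ is good. Otherwise let $\ell=k-2n\geq1$. By induction, $[y]_\ell$ is good whenever $\alp(y)\subsetneq B$.

Remove from $w$, one at a time, $n$ left arches and then $n$ right arches. Stop early if the alphabet of the remaining word is no longer $B$. This gives
\[
  w=u_1b_1\cdots u_ib_i\cdot x\cdot c_jv_j\cdots c_1v_1,
\]
where $\alp(x)\subsetneq B$ or $i=j=n$. The languages $U_h=[u_h]_\ell\,b_h$ and $V_h=c_h\,[v_h]_\ell$ are good, nonempty and included in $\full{B}$. Applying Lemma~\ref{lem:fod}(3) once for each of the at most $2n$ arches yields
\begin{equation}\label{eq:arches}
  [w]_k\subseteq U_1\cdots U_i\,[x]_\ell\,V_j\cdots V_1.
\end{equation}
If $\alp(x)\subsetneq B$, all factors on the right are good and we are done.

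Assume now that $i=j=n$. Two of the $n+1$ elements $\rho(U_1\cdots U_g)$, for $0\leq g\leq n$, are equal, say those of indices $g<h$. Put
\[
  U=U_1\cdots U_g\qquad\text{and}\qquad e=\rho\bigl((U_{g+1}\cdots U_h)^\omega\bigr).
\]
Then $U$ is good, $e$ is an idempotent of $S$ with $\alp(e)=\{B\}$, and $\rho(U)e=\rho(U)$. Symmetrically, we obtain a good language $V=V_{g'}\cdots V_1$ and an idempotent $f\in S$ with $\alp(f)=\{B\}$ and $f\rho(V)=\rho(V)$. All factors in~\eqref{eq:arches} are included in $B^*$, so $[w]_k\subseteq UB^*V$. This language is good, since
\[
  \rho(UB^*V)=\rho(U)\cdot e\,\rho(B^*)\,f\cdot\rho(V)\in S.\qedhere
\]
\end{proof}

\section{Full covering for the logic \su}\label{sec:su}

\subsection{Characterization of optimal imprints}

Let $\alpha:A^*\to M$ be any morphism into a finite monoid, and $\rho:2^{A^*}\to R$ any multiplicative rating map. The \emph{optimal pointed imprint} is
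\[
  \Ps_{\su}[\alpha,\rho]=\{(s,r)\in M\times R\mid r\in\Is_{\su}[\alpha^{-1}(s),\rho]\}.
\]
A subset of $M\times R$ is \emph{\su-saturated} if it contains $(1_M,\rho(A^*))$ and all pairs $(\alpha(w),\rho(w))$, is downward closed in the second component, and is closed under multiplication.

\begin{theorem}\label{thm:su}
The set $\Ps_{\su}[\alpha,\rho]$ is the least \su-saturated subset of $M\times R$. For each $s\in M$, the set $\Kb_s=\{\up u\mid\alpha(u)=s,\ |u|<|M|\}$ is an optimal \su-cover of $\alpha^{-1}(s)$.
\end{theorem}

The first case of Proposition~\ref{prop:reduction} now applies.

\begin{corollary}
\su-covering is decidable, and separating covers can be computed.
\end{corollary}

Let $S$ be the least \su-saturated set.

\subsection{Soundness}

The set $T=\{(\alpha(w),r)\mid w\in A^*,\ r\leq\rho(\up w)\}$ is saturated, because $\up\eps=A^*$, $w\in\up w$ and $(\up u)(\up v)=\up(uv)$. A language of \su\ that contains $w$ includes $\up w$. So every \su-cover of $\alpha^{-1}(\alpha(w))$ has $\rho(\up w)$ in its imprint. Hence $S\subseteq T\subseteq\Ps_{\su}[\alpha,\rho]$.

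\subsection{Completeness}

Let $\alpha(w)=s$, and let $u$ be a shortest piece of $w$ with $\alpha(u)=s$. The prefixes of $u$ have distinct images, since otherwise a factor could be erased. So $|u|<|M|$, and $\Kb_s$ covers $\alpha^{-1}(s)$.

For $\up u\in\Kb_s$, the pair $(s,\rho(\up u))$ is a product of pairs $(1_M,\rho(A^*))$ and $(\alpha(a),\rho(a))$, so it belongs to $S$. Therefore
\[
  \Ps_{\su}[\alpha,\rho]\subseteq\{(s,r)\mid r\in\Is[\rho](\Kb_s)\}\subseteq S.
\]
By soundness, both inclusions are equalities. This proves Theorem~\ref{thm:su}.\qed

\section{Conclusion}

We have recovered the three characterizations proved in~\cite{PZ18}, with their covering algorithms and optimal covers. For \bsu\ and \fod, the cover is simply the partition into congruence classes of an explicit rank. That paper also states characterizations for full first-order logic and for $\Sigma_2$, referring elsewhere for their proofs, and we have not treated those. It would be interesting to know whether lightest products also simplify covering for higher levels, such as $\mathcal{B}\Sigma_2$~\cite{PZ21}.

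\end{document}
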